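\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage{tikz}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\newenvironment{proof}%
{\noindent{\emph{Proof.}\ }}%
{\hfill$\square$\par\bigskip}%

\begin{document}

\title{Short proofs for minimal obstructions and hardness of 1-planarity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph is \emph{$1$-planar} if it has a plane drawing with at most one
crossing on each edge. Korzhik and Mohar proved that there are at least
$2^{(n-54)/4}$ minimal non-1-planar graphs of each order $n\ge 63$, and that
recognizing 1-planar graphs is NP-complete. We give short proofs of both
theorems. The obstructions arise from $K_5$ by replacing seven edges with
strings of short cycles, and they improve the bound to $2^{(n-33)/3}$.
Hardness is proved by a reduction from set splitting, in which the two colors
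are the two sides of a single uncrossed cycle. The same reduction applies to
$k$-planarity for every fixed $k$.
\end{abstract}

\noindent\textbf{AMS classifications:} 05C10, 05C62, 68Q17.

\medskip

\noindent\textbf{Keywords:} 1-planar graph, 1-immersion, minimal obstruction,
NP-completeness.

\section{Introduction}\label{sec:intro}

A drawing of a graph in the plane is a \emph{$1$-immersion} if no edge has
more than one crossing, and a graph with such a drawing is \emph{$1$-planar}.
Our graphs are simple and our drawings are in general position: edges avoid
all vertices other than their ends, and every other common point of edges is a
proper crossing of just two strands. A crossing of an edge with itself or with
an adjacent edge can be removed from a 1-immersion, so we follow the usual
convention of forbidding such crossings. A graph is \emph{minimal
non-$1$-planar}, or an \emph{MN-graph}, if it is not 1-planar but becomes
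1-planar when any one of its edges is deleted.

The study of 1-planar graphs goes back to Ringel \cite{R} and is surveyed in
\cite{KLM}. Korzhik \cite{K} showed that there are infinitely many MN-graphs.
Korzhik and Mohar \cite{KM} then proved the following two theorems.

\begin{quote}
(I) For each $n\ge 63$, the number of nonisomorphic MN-graphs of order $n$ is
at least $2^{(n-54)/4}$.

(II) Deciding whether a graph is 1-planar is NP-complete.
\end{quote}

\noindent
Their proof of (I) is a case analysis of crossing-minimal 1-immersions of
certain ``chain graphs'' built on $K_{3,3}$. Their proof of (II) encodes
planar 3-colorability by large gadgets with unique 1-immersions. We know of no
other proof of (I).

Statement (II) has several other proofs. It was obtained independently, and
earlier, by Grigoriev and Bodlaender \cite{GB}, who reduce from 3-partition and
use the drawings of $K_6$ to make edges uncrossable. Urschel and Wellens
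\cite{UW} do without $K_6$ by analyzing how families of parallel edges
interlace. They also mention a proof in \cite{S}, which we have not consulted.
Restricted and modified versions of the problem are treated in
\cite{BCE,CDF,CM,O}. The simplest proof known to us is the reduction from unary
bin packing by Gima, Kobayashi and Okada \cite{GKO}. It protects a frame by two
levels of bundles of parallel paths, untangles and redraws the bundles, and
then determines the embedding of the frame, whose regions serve as bins.

In this paper we prove (I) and (II) without redrawing a hypothetical
1-immersion and without determining the embedding of any gadget. The only fact
about 1-immersions that drives either proof is that $h$ edges have at most $h$
crossings.

In Sect.~\ref{sec:beads} we construct MN-graphs from $K_5$ and deduce (I) with
a better bound. The idea of replacing edges of a Kuratowski graph by chains of
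small links is taken from \cite{KM}. Our links are just cycles, and we choose
the replaced edges so that one count of edge-disjoint paths excludes the
crossing that $K_5$ requires. That count, Lemma~\ref{lem:sep}, is not new. It
is implicit in \cite{KM} and explicit in \cite{P}, where it is attributed to
M\"unch, Fink, Pfretzschner and Rutter. Our graphs have vertices of degree two.
The chain graphs of \cite{KM} do not, and we do not recover that additional
feature, which is not part of (I).

In Sect.~\ref{sec:hard} we prove (II) by a reduction from set splitting. The
frame is one cycle, each constraint is checked by one edge, and a greedy choice
takes the place of the untangling. No strongly NP-complete number problem is
needed. Bundles of parallel paths as barriers, and long paths as freely
crossable edges, are standard devices \cite{GJ83,CM,UW,GKO}. Choosing a path of
a bundle by counting is the first step of the corresponding lemma in
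\cite{GKO}. The two sides of a line or a cycle have represented binary choices
in other drawing problems \cite{MNKF,E}. We have not found the present
reduction in the literature.

In Sect.~\ref{sec:k} we adapt the reduction to $k$-planarity of simple graphs.
This result is due to Urschel and Wellens \cite{UW}; a proof for multigraphs
is sketched in \cite{KM}.

\section{Bead graphs based on $K_5$}\label{sec:beads}

Let $w_0,w_1,\ldots,w_p$ be distinct vertices, where $p\ge2$. A \emph{string}
from $w_0$ to $w_p$ is a union of cycles $B_1,\ldots,B_p$, called its
\emph{beads}, such that $B_i$ contains $w_{i-1}$ and $w_i$, consecutive beads
$B_i$ and $B_{i+1}$ share only $w_i$, and nonconsecutive beads are disjoint.
The vertices $w_{i-1}$ and $w_i$ are the \emph{joints} of $B_i$, and they
divide it into two \emph{arcs}. Note that any two of the vertices $w_i$ are
joined by two edge-disjoint paths in the beads between them, and that no bead
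contains both ends of the string.

Take $K_5$ with vertices $s,t,v_1,v_2,v_3$, and let $T$ be the triangle
$v_1v_2v_3$. A \emph{bead graph} is obtained by keeping $T$ and replacing each
of the other seven edges by a string with the same ends and with new inner
vertices. All beads are required to be triangles, with one exception: in the
string $st$, any bead other than the first and the last may be a quadrilateral.

We shall prove that all bead graphs are MN-graphs.

\begin{lem}\label{lem:min}
Deleting any edge $e$ from a bead graph leaves a $1$-planar graph.
\end{lem}

\begin{proof}
If $e$ lies in $T$, embed $K_5-e$ in the plane and draw each string along the
edge that it replaces. Otherwise $e$ lies in a bead $B$ of some string $xy$,
and some edge $f$ of $T$ is disjoint from $xy$. Draw $K_5$ with a single
crossing, between $xy$ and $f$. Draw the strings along their edges so that $f$
passes through $B$, crossing $e$ and one edge of the other arc of $B$. After
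$e$ is deleted, only one crossing remains.
\end{proof}

\begin{lem}\label{lem:sep}
Let $B$ be a cycle of length $h$ in a $1$-immersed graph $G$, and let $e$ be an
edge of $G-V(B)$. If the ends of $e$ are joined by $h+1$ edge-disjoint paths in
$G-V(B)$, then $e$ does not cross $B$.
\end{lem}

\begin{proof}
Suppose that $e$ crosses $B$. Then it does so exactly once. Every other path in
$G-V(B)$ between the ends of $e$ forms a closed curve together with $e$. Two
closed curves in general position cross an even number of times, so this path
also crosses $B$. Thus $B$ has at least $h+1$ crossings on its $h$ edges, which
is impossible.
\end{proof}

\begin{thm}\label{thm:beads}
All bead graphs are MN-graphs.
\end{thm}

\begin{proof}
In view of Lemma~\ref{lem:min}, we need only show that a bead graph $G$ has no
1-immersion. Suppose that it has one. Choose a shortest arc in every bead.
These arcs and $T$ form a subdivision of $K_5$. By the Hanani--Tutte theorem
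\cite{H,T}, every drawing of $K_5$ has two disjoint edges that cross. Hence
there are disjoint edges $xy$ and $x'y'$ of $K_5$ whose paths in the
subdivision cross each other.

The two edges are not both in $T$, and if one of them is $st$, then the other
is in $T$. We may therefore assume that $xy$ is not in $T$ and that
$x'y'\ne st$. Then a bead $B$ of the string $xy$ is crossed by an edge $e$ of
the path representing $x'y'$. We show that this contradicts
Lemma~\ref{lem:sep}.

\medskip

\emph{Case 1. $B$ is a quadrilateral.}
Then $xy=st$, the bead $B$ contains neither $s$ nor $t$, and $e$ is an edge of
$T$. Its ends are joined by five edge-disjoint paths avoiding $B$: the edge $e$
itself, two paths through $s$, and two through $t$.

\medskip

\emph{Case 2. $B$ is a triangle.}
We may assume that $B$ does not contain $y$. Let $z$ be the fifth vertex of
$K_5$. The part of $G$ that corresponds to the $K_4$ on $x',y',y,z$ is disjoint
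from $B$. It contains two edge-disjoint \emph{detours} from $x'$ to $y'$,
corresponding to $x'yy'$ and $x'zy'$. We find in it four edge-disjoint paths
between the ends of $e$.

If $x'y'$ is an edge of $T$, then $y$ or $z$ belongs to $\{s,t\}$. The detour
through this vertex consists of two strings and gives two paths. The other
detour and $e$ itself give two more.

Otherwise $e$ connects the joints of a triangular bead of the string $x'y'$.
This bead gives two paths. Two more run from one end of $e$ along the string to
$x'$, follow one detour each to $y'$, and return along the string to the other
end of $e$.
\end{proof}

It remains to count. The next theorem implies (I), since
$(n-33)/3>(n-54)/4$ for all positive $n$.

\begin{thm}\label{thm:count}
For each $n\ge33$, the number of nonisomorphic connected MN-graphs of order $n$
is at least $2^{(n-33)/3}$.
\end{thm}

\begin{proof}
The bead graph in which every string consists of two triangles has
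$5+7\cdot3=26$ vertices. Write $n-26=2p+3q$ with $p\in\{0,1,2\}$, so that
$q\ge(n-30)/3$. Between the two beads of the string $st$ insert $p$ triangles
followed by $q$ quadrilaterals. This gives a bead graph of order $n$. The
joints of each quadrilateral can be chosen adjacent or opposite, and we record
the choices as a binary word of length $q$.

The vertices $s,t$ have degree 8, the vertices of $T$ have degree 6, and all
other degrees are at most 4. An isomorphism between two of these graphs
therefore preserves $\{s,t\}$ and $T$, and hence preserves the string $st$. So
the graph determines the word up to reversal, and there are at least
$2^{q-1}\ge2^{(n-33)/3}$ isomorphism classes.
\end{proof}

\section{Recognizing 1-planar graphs is hard}\label{sec:hard}

This section proves (II). It does not depend on Sect.~\ref{sec:beads}.

\begin{thm}\label{thm:NPC}
The problem of deciding whether a graph is $1$-planar is NP-complete.
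\end{thm}

The problem is in NP: guess the pairs of crossing edges, replace each crossing
by a vertex of degree four, and test planarity.

We reduce from \emph{set splitting}. An instance consists of a finite set $X$
and 3-element subsets $\{x_j,y_j,z_j\}$, $j=1,\ldots,m$, called \emph{triples}.
The question is whether there is a \emph{splitting}, that is, a red--blue
coloring of $X$ with no monochromatic triple. This problem is NP-complete
\cite{L}, \cite[Problem SP4]{GJ}.\footnote{In \cite{GJ} the result is stated
for sets of size at most three. A pair $\{x,y\}$ can be replaced by the triples
$\{x,y,p_i\}$, $i=1,2,3$, and $\{p_1,p_2,p_3\}$, where the $p_i$ are new
elements.}

Given an instance, we first form a graph $H$. Its vertices are the elements of
$X$, new vertices $u_1,\ldots,u_m$, and the vertices of a cycle
\[
 C=r\,a_0\,c_1\,a_1\,c_2\,a_2\cdots c_m\,a_m\,r .
\]
Its edges are of three kinds, where $j=1,\ldots,m$ (see Fig.~\ref{fig:triple}):
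\begin{itemize}
\item the \emph{thick} edges are the edges of $C$ and the edges $a_{j-1}u_j$;
\item the \emph{plain} edges are the edges $u_ja_j$;
\item the \emph{long} edges are $x_ju_j$, $y_jc_j$, $z_jc_j$, and $xr$ for all
$x\in X$.
\end{itemize}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=1.05]
\coordinate (a) at (0,0);     \coordinate (c) at (2,0);
\coordinate (b) at (4,0);     \coordinate (r) at (7,0);
\coordinate (u) at (0.6,1);   \coordinate (x) at (0.6,3);
\coordinate (y) at (2.4,1.5); \coordinate (z) at (3,-1.4);
\draw[line width=2pt] (-1,0)--(8,0) (a)--(u);
\draw (u)--(b);
\draw[dashed] (x)--(u) (y)--(c) (z)--(c) (x)--(r) (y)--(r) (z)--(r);
\foreach \p in {a,b,c,r,u,x,y,z} \fill (\p) circle (2.6pt);
\node[below] at (a) {$a_{j-1}$}; \node[below left] at (c) {$c_j$};
\node[below] at (b) {$a_j$};     \node[below right] at (r) {$r$};
\node[above left] at (u) {$u_j$}; \node[left] at (x) {$x_j$};
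\node[left] at (y) {$y_j$};      \node[below] at (z) {$z_j$};
\node[left] at (-1,0) {$C$};
\end{tikzpicture}
\caption{The part of $H$ belonging to one triple, with long edges dashed. If
$z_j$ were also above $C$, the plain edge $u_ja_j$ would be crossed twice.}
\label{fig:triple}
\end{figure}

Let $\ell=|X|+3m$ be the number of long edges. Let $H'$ be the subdivision of
$H$ in which each long edge becomes a path of length $\ell$ and each thick edge
a path of length two, and put $N=|E(H')|$. The graph $G$ is obtained from $H'$
by replacing the path of each thick edge with a \emph{bundle} of $N$ internally
disjoint paths of length two between the same ends. It is simple and can be
constructed in polynomial time. Theorem~\ref{thm:NPC} follows from the next two
lemmas.

\begin{lem}\label{lem:sound}
If $G$ is $1$-planar, then there is a splitting.
\end{lem}

\begin{proof}
Take a 1-immersion of $G$ and erase all bundles. Now restore one path from each
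bundle, treating the bundles one at a time. At each step fewer than $N$ edges
are present, and each of them crosses at most one edge of $G$. So one of the
$N$ paths of the current bundle crosses none of them, and we restore that path.
The result is a drawing of $H'$, and hence of $H$, in which the thick edges
have no crossings and each plain edge has at most one.

In particular, $C$ is a simple closed curve that no edge crosses. Color an
element of $X$ red if it lies inside $C$, and blue otherwise. Suppose that
$x_j,y_j,z_j$ lie on the same side of $C$. Then $u_j$, being adjacent to $x_j$,
lies on that side too, and so do the three paths
\[
 P=a_{j-1}u_ja_j,\qquad c_jy_jr,\qquad c_jz_jr .
\]
The vertices $a_{j-1},c_j,a_j,r$ occur on $C$ in this cyclic order. By the
Jordan curve theorem, each of the last two paths crosses $P$. Since
$a_{j-1}u_j$ is thick, the plain edge $u_ja_j$ is crossed twice, a
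contradiction.
\end{proof}

\begin{lem}\label{lem:complete}
If there is a splitting, then $G$ is $1$-planar.
\end{lem}

\begin{proof}
Draw $C$ as a circle, and let $Q$ be the inscribed convex polygon with corners
$r,a_0,\ldots,a_m$. Place the elements of $X$ in the interior of $Q$, in
general position, and place $u_j$ on the side $a_{j-1}a_j$. Draw all edges not
in $C$ as straight segments. The only long edges that leave $Q$ are $y_jc_j$
and $z_jc_j$, and they leave through the side $a_{j-1}a_j$. If $u_j$ is close
enough to $a_{j-1}$, they cross the plain edge $u_ja_j$ and miss the thick edge
$a_{j-1}u_j$.

Fix a splitting and give $u_j$ the color of $x_j$. No edge joins a red vertex
to a blue one. Move the blue vertices and their edges to the outside of $C$ by
inversion in the circle, whose center we may assume is not on the drawing. At
most one of $y_j,z_j$ has the color of $x_j$, so $u_ja_j$ now has at most one
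crossing. The thick edges have none. A long edge crosses each other long edge
at most once and crosses at most one plain edge, so it has at most $\ell$
crossings. Subdivide it into $\ell$ edges with at most one crossing each, and
draw every bundle along its thick edge. This is a 1-immersion of $G$.
\end{proof}

\section{$k$-planarity testing for simple graphs}\label{sec:k}

Call a graph \emph{$k$-planar} if it has a drawing in which every edge is
crossed by at most $k$ others and no two edges cross more than once. To treat
this class we only have to change the multiplicities in the construction.

\begin{thm}\label{thm:k}
For every fixed $k\ge1$, deciding whether a simple graph is $k$-planar is
NP-complete.
\end{thm}

\begin{proof}
For membership in NP, guess the crossings and their order along each edge, and
test planarity as before. For hardness, obtain $G_k$ from $H$ by replacing each
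long edge with $k$ internally disjoint paths of length $\ell$, and each thick
edge with a bundle of $k^2N$ paths of length two.

Given a splitting, take the drawing of $H$ from Lemma~\ref{lem:complete} and
draw the paths replacing each edge side by side. A plain edge gets at most $k$
crossings. A path of length $\ell$ gets at most $k\ell$, and we distribute
these so that each of its edges has at most $k$. No two edges cross twice, so
$G_k$ is $k$-planar.

Conversely, given a $k$-planar drawing of $G_k$, erase and restore the bundles
as in Lemma~\ref{lem:sound}. At each step fewer than $kN$ edges are present,
and each crosses at most $k$ edges, so some path of the current bundle crosses
none of them. If this path crosses itself, keep only a simple arc in it between
its ends. Again $C$ becomes an uncrossed simple closed curve, and we color $X$
by its two sides. A monochromatic triple $\{x_j,y_j,z_j\}$ would give $2k$
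edge-disjoint paths from $c_j$ to $r$, all of which cross $u_ja_j$. This is
impossible, so the coloring is a splitting.
\end{proof}

\end{document}
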